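\documentclass[twocolumn,superscriptaddress,showpacs,aip]{revtex4}
\usepackage{amssymb,amsbsy,amsmath}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Trapping photons with finitely many phase defects: a threshold
at the Hadamard coin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound how much of a one-dimensional coined quantum walk can be
trapped by finitely many polarization-independent phase defects. The
Hadamard coin is a sharp threshold. For it, and for every more
reflective coin, an explicit pattern of phases traps all input
polarizations with an escape probability exponentially small in the
number of defects. For every less reflective coin, at least a fixed
fraction escapes whatever the number, positions and values of the
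phases. We also find the exact leading exponent with which this
fraction vanishes at the threshold.
\end{abstract}

\maketitle

Quantum walks (QWs)~\cite{ADZ93} replace the random choices of a
classical walker by coherent superpositions. They underlie search
algorithms~\cite{SKW03}, schemes for universal
computation~\cite{Childs09} and simulations of topological
matter~\cite{KRBE10}. Controlling such a walk requires the ability to
hold the walker in place as well as to move it.

In a discrete-time QW on the line, a two-level coin is rotated and
then steers the walker by one site. If all sites are alike, the walker
leaves ballistically. A phase on a single site is enough to create
bound states that retain part of the probability~\cite{W12}. Xue, Qin
and Tang~\cite{XQT14} observed this with single photons and varied
both the phase and the coin angle $\theta$. For the Hadamard coin,
$\theta=22.5^\circ$, they reported that the overlap of the input with
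the bound states peaks at $0.828$, for a phase of $135^\circ$.

The single defect is by now well understood~\cite{CGMV12,ZXT14}. The
bound states of any given finite set of defects can be computed with
transfer matrices~\cite{KS21}, and scattering and retention by two or
more phase defects have been analyzed~\cite{LIW13,LS15,BVA26}.
Trapping close to one is known when the coin itself is made almost
fully reflecting~\cite{CGMV12}, when mirror coins are
inserted~\cite{VRA21}, or when phases cover the entire line, as in
Anderson-localized electric walks~\cite{CW21}. To our knowledge it has
not been determined how much can be trapped when the coin is fixed and
only finitely many phases are available.

In this work we optimize over all finite patterns of phases. We prove
that the trapped probability can be brought arbitrarily close to one
if and only if $\theta\geq22.5^\circ$. In place of the value $0.828$
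for a selected input, the Hadamard walk then retains more than $0.996$
of every input with $29$ defects, and more than $0.9998$ with $37$. In
contrast to the analyses of particular configurations cited above, our
lower bounds on escape hold for all configurations at once. The work
is entirely analytical.

We use the walk of Ref.~\cite{XQT14}. Let $0<\theta<\pi/4$ and
\[
t=\cos2\theta,\qquad r=\sin2\theta,\qquad \Lambda=(1+r)/t .
\]
In the polarization basis $\{\ket H,\ket V\}$ one step is
\begin{equation}
U=S\sum_x e^{i\phi_x}\ket x\bra x\otimes
\begin{pmatrix}t&r\\ r&-t\end{pmatrix},
\end{equation}
where $S$ moves $H$ one site to the left and $V$ one site to the
right. We call the real sequence $(\phi_x)$ a mask, and say that it
has size $L$ if $\phi_x=0$ for $|x|>L$. The photon starts at $x=0$
with polarization $\chi$. Its escape probability $\eps(\chi)$ is one
minus its total overlap with the bound states. Equivalently,
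$1-\eps(\chi)$ is the sum over $x$ of the long-time average of the
position distribution~\cite{KS21}. The optimal values for a chosen and
for an unknown polarization are
\[
\eps_L^-=\inf_\phi\min_\chi\eps(\chi),\qquad
\eps_L^+=\inf_\phi\max_\chi\eps(\chi),
\]
where $\phi$ runs over masks of size $L$. Both decrease with $L$, to
limits $\eps_\infty^\mp$.

We establish three results. First, for $\pi/8\leq\theta<\pi/4$ and
$L\geq1$,
\begin{equation}
c_\theta L^{-3}\Lambda^{-2L}\leq\eps_L^-\leq\eps_L^+\leq
C e^{-0.73L},
\label{main1}
\end{equation}
with $c_\theta>0$ and an absolute constant $C$. Second, for
$\theta<\pi/8$ put $k_0=\arccos(\tan2\theta)$. For every integer $N$
with $N+1>\pi/k_0$,
\begin{equation}
\eps_\infty^-\geq
\frac{\left(t\cos\frac{\pi}{N+1}-r\right)^3}{10^4N^3\Lambda^{2N}}>0 .
\label{main2}
\end{equation}
Third, as $\delta=\pi/8-\theta$ decreases to zero,
\begin{equation}
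\begin{aligned}
\ln\frac1{\eps_\infty^-}&=\frac{\pi\ln(1+\sqrt2)}{\sqrt{2\delta}}
+O\Big(\ln\frac1\delta\Big),\\
\ln\frac1{\eps_\infty^+}&=\frac{\pi\ln(1+\sqrt2)}{2\sqrt{2\delta}}
+O\Big(\ln\frac1\delta\Big).
\end{aligned}
\label{main3}
\end{equation}

It is convenient to work in a symmetric time frame~\cite{AO13}.
Conjugation by $\sum_x i^x\ket x\bra x\otimes\mathrm{diag}(1,i)$ turns
$U$ into $iS\Gamma^2$, where $\Gamma$ acts on site $x$ as
$e^{i\phi_x/2}e^{i\theta\sigma_x}$. Dropping the factor $i$ and
conjugating by $\Gamma$ gives
\[
\cU=\Gamma S\Gamma=e^{i\hat E}.
\]
These on-site transformations only relabel the input polarization. Let
$P_I$ be the spectral projection of $\cU$ on a set $I$ of
quasi-energies $E$. Without defects the spectrum is the band
\[
B=\{E:|\sin E|\geq r\}.
\]
For a finite mask the spectrum outside $B$ is discrete, by Weyl's
theorem, and $B$ contains no eigenvalue~\cite{KS21}. Hence
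\[
\eps(\chi)=\chi^\dagger W(B)\chi,\qquad W(I)=\bra0P_I\ket0 ,
\]
where $W$ is the $2\times2$ spectral measure at the origin. The parity
$(-1)^x$ maps solutions at $E$ to solutions at $E+\pi$. The upper arc
$B_+=\{\sin E\geq r\}$ therefore carries exactly half of $W(B)$.

The two components of $S\Gamma\psi=e^{iE}\Gamma^{-1}\psi$ on the bond
$(x,x+1)$ read
\[
(\cos\theta-\sigma_y\sin\theta)\psi(x+1)
=e^{i\omega_x\sigma_z}(\cos\theta+\sigma_y\sin\theta)\psi(x),
\]
with $\omega_x=E-(\phi_x+\phi_{x+1})/2$. Let $v_x$ be the coordinates
of $\psi(x)$ in the basis $e_1=(1,i)/\sqrt2$, $e_2=(i,1)/\sqrt2$. Then
\begin{equation}
v_{x+1}=D^{1/2}R(\omega_x)D^{1/2}v_x ,
\label{site}
\end{equation}
where $D=\mathrm{diag}(\Lambda,\Lambda^{-1})$ and $R(\omega)$ is the
real rotation by $\omega$. The bond vectors
$w_x=R((E-\phi_x)/2)D^{1/2}v_x$ obey $w_x=A(E-\phi_x)w_{x-1}$, with
\begin{equation}
A(\omega)=R(\tfrac\omega2)DR(\tfrac\omega2)
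=\frac1t\begin{pmatrix}\cos\omega+r&-\sin\omega\\
\sin\omega&\cos\omega-r\end{pmatrix}.
\label{bond}
\end{equation}
Both transfer matrices are real, with determinant $1$ and norm
$\Lambda$. Thus $v_x=M_x(E)v_0$, where $M_x$ is a real trigonometric
polynomial of degree at most $|x|$ and $\|M_x\|\leq\Lambda^{|x|}$.

The same elimination, applied to the operator identity
$S\Gamma=\Gamma^{-1}\cU$, gives $\bra x=M_x(\hat E)\bra0$, as in the
spectral method of Ref.~\cite{CGMV12}. We use two consequences. A
normalized state $u$ supported on a finite set $\mathcal S$ of sites
can be written, for any orthonormal pair $\chi,\chi^\perp$ at the
origin, as
\begin{equation}
\begin{gathered}
u=p_1(\hat E)\chi+p_2(\hat E)\chi^\perp,\\
|p_1|^2+|p_2|^2\leq\sum_{x\in\mathcal S}\Lambda^{2|x|}.
\end{gathered}
\label{poly}
\end{equation}
Here $p_1,p_2$ depend linearly on $u$ and are trigonometric
polynomials of degree at most $\max_{\mathcal S}|x|$. In addition,
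$\int M_x\,dW M_x^{T}$ is the identity matrix, so the quadratic form
$|w_x|^2$ integrates against $W$ to $\tr D=2/t$. Consequently, if all
real solutions with $E\in I$ satisfy
$|v_0|^2\leq\kappa(|w_x|^2+|w_{x'}|^2)$ for two fixed bonds, then
\begin{equation}
\tr W(I)\leq4\kappa/t .
\label{agmon}
\end{equation}

These formulas already give a meaning to the number $0.828$. Consider a
normalized bound state of any mask. Since
$|w_x|^2+|w_{x-1}|^2=2|v_x|^2/t$, we have $\sum_x|w_x|^2=1/t$. The
norms $|w_x|$ fall by at most a factor $\Lambda$ per site. Summing
outward from $w_0$ and $w_{-1}$ gives
\begin{equation}
2|v_0|^2\leq1-\Lambda^{-2}=\frac{2r}{1+r}.
\label{pair}
\end{equation}
The left side bounds the overlap of any input with the pair of bound
states at $E$ and $E+\pi$. For the Hadamard coin the right side is
$2(\sqrt2-1)=0.828\ldots$. No mask can do better with one pair, so a
better trap must share the photon among several.

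Our first result is a construction of such traps. Write $T_n$ for the
Chebyshev polynomial and $Y_n(\cos k)=\sin nk/\sin k$. We begin with a
polynomial filter, a standard device for banded
operators~\cite{DMS84}. Suppose that a mask agrees on $|x|\leq m$ with
a reference mask, possibly infinite, for which the spectral measure of
$\chi$ is carried by $|\sin E|\leq\sigma$. The vector
$T_m(\sin\hat E/\sigma)\chi$ involves only the phases on $|x|\leq m$.
It is therefore the same for both masks, and its norm is at most $1$.
For $s\geq\sigma$ it follows that
\begin{equation}
\chi^\dagger W(\{|\sin E|\geq s\})\chi\leq T_m(s/\sigma)^{-2}.
\label{filter}
\end{equation}
The constant mask $\phi_x=\pi/2$ shifts the free band to
$|\sin E|\leq t$. A plateau of height $\pi/2$ on $|x|\leq L$ thus
yields
\begin{equation}
\eps_L^+\leq T_L(\tan2\theta)^{-2}\qquad(\theta\geq\pi/8).
\label{plateau}
\end{equation}
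At $\theta=30^\circ$, for example, seven defects give
$\eps\leq1/243$. For the Hadamard coin Eq.~(\ref{plateau}) says
nothing, because the shifted band touches $B$. We close this leak with
a Bragg mirror.

Call a run of $n$ sites with constant phase $\pi/2$ or $-\pi/2$ a
block, and a succession of blocks with alternating signs a square wave.
Put
\[
\xi=E-\pi/2,\qquad y=\cos\xi/t,\qquad b=\pi/2-2\theta .
\]
Then $B_+$ is the arc $|\xi|\leq b$, on which $y\geq r/t$. With
$A=A(\xi)$ and $\Omega=R(\pi/2)$, the two kinds of block have transfer
matrices $A^n$ and $(-1)^n\Omega A^n\Omega^{-1}$. Replace $w$ by
$\Omega^{-1}w$ at the right end of each positive block and at the left
end of each negative one. Both matrices then become $\pm G_n$, where
$G_n=\Omega^{-1}A^n$. From $A^n=T_n(y)+Y_n(y)(A-y)$ we get
\begin{equation}
\begin{gathered}
G_n=\begin{pmatrix}X_n&T_n-\frac rtY_n\\
-T_n-\frac rtY_n&X_n\end{pmatrix},\\
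X_n=Y_n(y)\sin\xi/t .
\end{gathered}
\end{equation}

Suppose that $Y_n>0$ and $|X_n|\geq1$ for every block of a square
wave, and that its first $K$ and last $K$ blocks have a common length
$n$. We claim that at each block boundary lying between these two
groups, their inner ends included,
\begin{equation}
|w|^2\leq\frac{|w_{\rm left}|^2+|w_{\rm right}|^2}{T_K(|X_n|)^2},
\label{mirror}
\end{equation}
where $w_{\rm left}$ and $w_{\rm right}$ sit at the two ends of the
square wave. Indeed, $\det G_n=1$ and $|X_n|\geq1$ force
$(r/t)Y_n\geq|T_n|$. Define $\hat G_n=\sigma_zG_n\sigma_z$ for $\xi>0$
and $\hat G_n=-G_n$ for $\xi<0$. This matrix has nonnegative entries
and diagonal $|X_n|$, and its $K$th power has diagonal $T_K(|X_n|)$. A
real vector whose two components have the same sign keeps this
property when propagated to the right. No block shrinks it, and the
last $K$ blocks stretch it by at least $T_K(|X_n|)$. A vector with
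components of opposite sign behaves in the same way to the left,
because $\hat G_n^{-1}=\sigma_z\hat G_n\sigma_z$. This proves
Eq.~(\ref{mirror}).

Now let $\theta\geq\pi/8$ and $m,K\geq1$. Take the square wave with a
central block of phase $\pi/2$ on $|x|\leq m$ and $K$ blocks of length
two on each side, so that $L=m+2K$. We show that for every $\chi$
\begin{equation}
\begin{gathered}
\eps(\chi)\leq17/Z^2,\\
Z=\min\Big\{T_m\Big(\frac{1+\sqrt3}2\Big),\,T_K(2)\Big\}.
\end{gathered}
\label{design}
\end{equation}
Here $X_2=\sin2\xi/t^2$. Define $\xi_1\in(0,\pi/12]$ by
$\sin2\xi_1=t^2$. Split $B$ into $I_0=\{|\xi|\leq\xi_1\}$ and
$I_1=\{\xi_1\leq|\xi|\leq b\}$, both understood modulo $\pi$. With
$a=1/(\sqrt2\,t)\geq1$ we have
\[
y(\xi_1)\geq a\frac{1+\sqrt3}2,\qquad X_2(b)=\frac{2r}t\geq2a .
\]
By Eq.~(\ref{filter}), $I_0$ contributes at most $Z^{-2}$.

For $I_1$ it suffices, by parity, to consider $|\xi|\leq b$. There
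$y\geq1$, so $|X_{2m+1}|\geq|X_2|\geq1$ and Eq.~(\ref{mirror}) applies
to $w_m$ and $w_{-m-1}$. Inside the central block Eq.~(\ref{site})
gives $v_m+v_{-m}=2T_m(y)v_0$. Also $|v_m|^2\leq\Lambda|w_m|^2$ and
$|v_{-m}|^2\leq\Lambda|w_{-m-1}|^2$. Therefore
\[
|v_0|^2\leq\Lambda\frac{|w_{-L-1}|^2+|w_L|^2}{F^2},\qquad
F=T_m(y)T_K(|X_2|).
\]
Factorizing the Chebyshev polynomials writes $F$ on $[\xi_1,b]$ as a
product of positive concave functions of $\xi$. It is thus
log-concave, and its minimum is at an endpoint. Since $T_j(z)/z$ is
nondecreasing for $z\geq1$, both endpoint values are at least $aZ$.
Equation~(\ref{agmon}) now gives
\[
\tr W(I_1)\leq\frac{4\Lambda}{ta^2Z^2}=\frac{8(1+r)}{Z^2}
\leq\frac{16}{Z^2},
\]
which proves Eq.~(\ref{design}).

The choices $(m,K)=(5,3)$, $(6,4)$ and $(8,5)$ use $23$, $29$ and $37$
defects and have $Z=26$, $Z>73$ and $Z=362$. They trap more than
$0.974$, $0.996$ and $0.9998$ of any input. In general
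$Z\geq\frac12\min\{2.296^m,3.732^K\}$. Taking $m=\lfloor0.44L\rfloor$
and $K=\lfloor0.28L\rfloor$ gives the upper bound in
Eq.~(\ref{main1}).

Our second result shows that nothing of this kind is possible for
$\theta<\pi/8$. The starting point is a trial state that no mask can
obstruct, in the spirit of variational estimates for discrete
Schr\"odinger operators~\cite{DHKS03}. On any $N$ consecutive sites
take $u=\Gamma\sum_xf_x\ket{x,V}$, normalized, with $|f_x|$
proportional to $\sin[\pi j/(N+1)]$ at the $j$th site. Then
\[
\bra u\cU\ket u=t\sum_xe^{i\phi_x}f_{x+1}^*f_x .
\]
The phases of the $f_x$ can be chosen one after another so that every
term is a positive multiple of $i$. For every mask this gives
\begin{equation}
\bra u\sin\hat E\ket u=s_N,\qquad s_N=t\cos\frac\pi{N+1}.
\label{trial}
\end{equation}
Since $r=t\cos k_0$, we have $s_N>r$ exactly when $N+1>\pi/k_0$.
Because $\sin\hat E\leq r+P_{B_+}$, such a packet has weight at least
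$s_N-r$ in $B_+$. Center it on the origin, with $N=2m+1$. By
Eq.~(\ref{poly}) its weight in $B_+$ is at most
$(2m+1)\Lambda^{2m}\,\tr W(B_+)$, and
$\tr W(B_+)\leq\max_\chi\eps(\chi)$. Hence
\begin{equation}
\eps_\infty^+\geq\frac{s_{2m+1}-r}{(2m+1)\Lambda^{2m}} .
\label{lowplus}
\end{equation}

It remains to exclude a specially chosen polarization that is trapped
almost perfectly. We prove the following statement for all $\theta$.
Suppose that some two-dimensional space of states is supported on
$1\leq|x|\leq N$, and that all its unit vectors satisfy
$\bra u\sin\hat E\ket u\geq r+2d$ with $d>0$. Then every $\chi$ obeys
\begin{equation}
\eps(\chi)\geq\frac{t^2d^3}{625N^3\Lambda^{2N}} .
\label{lowminus}
\end{equation}
The idea is that if $\chi$ has little weight in $B_+$, then the weight
of the orthogonal polarization inside $B_+$ must sit near a single
energy, and one energy cannot account for two trial states.

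Complex conjugation in the $H,V$ basis followed by $\sigma_x$ is an
on-site antiunitary involution. It maps $\cU$ to $\cU^{-1}$, so it
commutes with $W(B)$. We may therefore choose a minimizing $\chi$ that
is invariant under it. Then $\chi^\dagger\sigma_z\chi=0$, and we take
$\chi^\perp=\sigma_z\chi$. Let $P$ project on the arc
$J=\{\sin E\geq r+d\}$, and put
\[
Q=1-P_{B_+},\qquad \eta^2=\|P_{B_+}\chi\|^2=\eps(\chi)/2\leq1/2 .
\]
Let $\Theta_0$ project on the sites $x>0$ together with $\ket{0,H}$,
and set $\Theta=\Gamma\Theta_0\Gamma^\dagger$. The operator
$S^\dagger\Theta_0S$ projects on $x>0$ together with $\ket{0,V}$.
Consequently $\Theta-\cU^\dagger\Theta\cU$ is supported at the origin,
where it equals
$(\Gamma\sigma_z\Gamma^\dagger+\Gamma^\dagger\sigma_z\Gamma)/2
=t\sigma_z$. The operator $\Xi=Q\Theta P$ thus satisfies
\begin{equation}
\cU\Xi-\Xi\cU=t\,Q\cU
\big(\ket\chi\bra{\chi^\perp}+\ket{\chi^\perp}\bra\chi\big)P .
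\label{sylvester}
\end{equation}
The spectra of $\cU$ on the ranges of $Q$ and $P$ are at least $d$
apart. For disjoint spectra such an equation has a unique bounded
solution, by the Sylvester--Rosenblum theorem~\cite{BR97}. Here it is
obtained by dividing the spectral kernel of the right side by
$e^{iE'}-e^{iE}$, which increases the Hilbert--Schmidt norm by at most
a factor $1/d$. The second term of Eq.~(\ref{sylvester}) therefore
contributes at most $t\eta/d$ to $\|\Xi\|$. The first term contributes
$t\bra{\chi^\perp}Pg(\hat E)$ to $\bra\chi\Xi$, where
\[
g(E)=\int_{E'\notin B_+}
\frac{\chi^\dagger dW(E')\chi}{1-e^{i(E-E')}} .
\]

We can also compute $\bra\chi\Xi$ directly. The vector $\Theta\chi$ is
supported at the origin, so
$\bra\chi\Theta=\alpha\bra\chi+\beta\bra{\chi^\perp}$ with
$|\alpha|\leq1$. Hence $\bra\chi\Xi$ differs from
$\beta\bra{\chi^\perp}P$ by at most $2\eta$. Comparing the two
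expressions,
\begin{equation}
\big\|\bra{\chi^\perp}P\,[t g(\hat E)-\beta]\big\|\leq3\eta/d .
\end{equation}
The imaginary part of $1/(1-e^{i\omega})$ is $\frac12\cot(\omega/2)$,
whose derivative is at most $-1/4$. The measure in $g$ has mass
$1-\eta^2\geq1/2$, so $\im g$ has slope at most $-1/8$ on $J$. Let
$E_1\in J$ minimize $|\im(tg-\beta)|$. Then
$|tg(E)-\beta|\geq t|E-E_1|/8$ throughout $J$, and
\begin{equation}
\|(\hat E-E_1)P\chi^\perp\|\leq\frac{24\eta}{td}.
\label{concentrate}
\end{equation}

In the two-dimensional trial space choose a unit vector $u$ with
$p_2(E_1)=0$. By Eq.~(\ref{poly}), $|p_1|$ and $|p_2|$ are at most
$p_*=(2N)^{1/2}\Lambda^N$. Bernstein's inequality bounds the
derivative of a trigonometric polynomial of degree $N$ by $N$ times
its maximum, so $|p_2(E)|\leq Np_*|E-E_1|$. Together with
Eq.~(\ref{concentrate}) this gives
\[
\|Pu\|\leq p_*\eta+\frac{24Np_*\eta}{td}\leq\frac{25Np_*\eta}{td}.
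\]
On the other hand, $\sin\hat E\leq r+d+P$ implies $\|Pu\|^2\geq d$.
These two inequalities prove Eq.~(\ref{lowminus}).

For $\theta<\pi/8$ we use the packets of Eq.~(\ref{trial}) on $[1,N]$
and $[-N,-1]$. One step of the walk does not connect their supports,
so the hypothesis holds with $d=(s_N-r)/2$. Since $t^2>1/2$,
Eq.~(\ref{main2}) follows. For arbitrary $\theta$, the free band
contains $E=\pi/2$, so the free walk has a finitely supported state
with $\langle\sin\hat E\rangle>r$. Place one copy on each side of a
mask of size $L$. Equation~(\ref{lowminus}) then applies with $d$ and
$N-L$ depending only on $\theta$, which is the lower bound in
Eq.~(\ref{main1}).

Our third result is that these obstructions are sharp, up to powers of
$k_0$, as the threshold is approached. Let $k_0<\pi/4$, and let
$n\geq3$ be the largest odd integer with $(n+1)k_0<\pi$, so that
$n-1\geq\pi/k_0-4$. We use square waves all of whose blocks have
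length $n$. On $B_+$ we have $y\geq\cos k_0>\cos(\pi/n)$, which is the
largest zero of $Y_n$. So $Y_n>0$ there, and $X_n$ is a product of
positive concave functions on $(0,b]$. At the band edge
\[
X_n(b)=\sin nk_0/\sin k_0>1 .
\]
Redefine $\xi_1$, and with it $I_0$ and $I_1$, by $\sin\xi_1=t/n$.
Then $y_1=y(\xi_1)=(t^{-2}-n^{-2})^{1/2}>1$, and
$X_n(\xi_1)=Y_n(y_1)/n>1$. By log-concavity, $|X_n|$ exceeds $1$
uniformly on $I_1$. Keep the central part of the mask fixed and add
$K$ blocks on each side. The norm $|v_0|$ is at most $\Lambda^n|w|$ at
a nearest block boundary, so Eqs.~(\ref{mirror}) and (\ref{agmon})
show that $W(I_1)\to0$ as $K\to\infty$. Only $I_0$ remains. With the
origin at the center of a positive block, Eq.~(\ref{filter}) gives
\begin{equation}
\eps_\infty^+\leq T_{(n-1)/2}(y_1)^{-2}.
\label{upplus}
\end{equation}

For a chosen polarization we can double the exponent by starting the
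photon next to a block boundary. Take as reference the single wall
$\phi_x=\pi/2$ for $x\leq0$ and $\phi_x=-\pi/2$ for $x\geq1$. Such
walls carry the zero modes familiar from topological
QWs~\cite{KRBE10,A12}. Because $\int\tr(M_x\,dWM_x^T)=2$ for all $x$,
the sum $\sum_x(1+x^2)^{-1}|v_x|^2$ is integrable against $W$. Hence
$W$ is carried by energies and vectors $v_0$ that generate
polynomially bounded solutions. For $|y|>1$ such a solution requires
$w_0$ to be both the expanding eigenvector of $A$ and the contracting
eigenvector of $\Omega A\Omega^{-1}$. The two eigenvalues sum to $2y$,
whereas
\[
A+\Omega A\Omega^{-1}=2y+2(\sin\xi/t)\,\Omega .
\]
Thus $\sin\xi=0$. At $\xi=0$ we have $A=D$ and $v_0\propto e_1$, and
by parity the same $v_0$ occurs at $\xi=\pi$. The spectral measure of
$e_2$ is therefore carried by $|\sin E|\leq t$. In the laboratory
frame, $e_2$ is linear polarization at the angle $\theta+45^\circ$
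from $H$. The square wave with a positive block on $[-n+1,0]$ agrees
with the single wall on $|x|\leq n-1$, so Eq.~(\ref{filter}) gives
\begin{equation}
\eps_\infty^-\leq T_{n-1}(y_1)^{-2}.
\label{upminus}
\end{equation}

As $k_0\to0$ we have $\mathrm{arccosh}\,y_1=\ln\Lambda-O(n^{-2})$, and
so $T_j(y_1)$ is at least a constant times $\Lambda^j$ for $j\leq n$.
In Eqs.~(\ref{main2}) and (\ref{lowplus}) choose the packet length $N$
with $\pi/k_0\leq N<\pi/k_0+2$, odd in the second case. Then $s_N-r$
is at least a constant times $k_0^3$. Combining with
Eqs.~(\ref{upplus}) and (\ref{upminus}), we find for small $k_0$
\begin{equation}
\begin{aligned}
c\,k_0^{12}\Lambda^{-2\pi/k_0}&\leq\eps_\infty^-\leq
C\Lambda^{-2\pi/k_0},\\
c\,k_0^{4}\Lambda^{-\pi/k_0}&\leq\eps_\infty^+\leq
C\Lambda^{-\pi/k_0},
\end{aligned}
\end{equation}
with absolute constants $c,C>0$. Finally,
$\tan^2(k_0/2)=\tan2\delta$ gives $k_0=2\sqrt{2\delta}\,[1+O(\delta)]$,
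and $\Lambda=1+\sqrt2+O(\delta)$. This proves Eq.~(\ref{main3}).

These results concern a lossless walk at long times, and they count the
photon as trapped wherever it sits in the bound states. It cannot be
pinned to the origin itself: by Eq.~(\ref{pair}), the return
probability averaged over even steps is at most $2r/(1+r)$ for every
finite mask. Above the threshold the plateau tolerates static phase
errors. Errors of size at most $\tau<r-t$ increase $\|\sin\hat E\|$
for the reference mask by at most $\tau$, so Eq.~(\ref{filter}) still
gives $\eps\leq T_L(r/(t+\tau))^{-2}$. We make no such claim at the
threshold itself. We have also not found the exact decay rate of
$\eps_L^\pm$ in $L$. It lies between $0.73$ and $1.77$ for the
Hadamard coin. In general it lies between
$2\,\mathrm{arccosh}(\tan2\theta)$ and
$2\,\mathrm{arccosh}(\sec2\theta)$, whose ratio tends to one as
$\theta\to45^\circ$.

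In summary, finitely many phase defects can trap a photon with
probability arbitrarily close to one precisely when the coin reflects
at least as much as it transmits. Of the settings explored in
Ref.~\cite{XQT14}, $22.5^\circ$ and $30^\circ$ admit such traps, built
from the two phases $\pm90^\circ$, while $9^\circ$ and $18^\circ$ do
not. Below the threshold, even a pattern that localizes completely on
the infinite line leaks at least the fraction in Eq.~(\ref{main2})
once it is truncated, however far away the cut is made. The square
waves use only polarization-independent phase shifters, so they could
be tested in longer versions of existing photonic walks.

\end{document}
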